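\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{palatino}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\conn}{\textsc{TS-Connectivity}}
\newcommand{\reach}{\textsc{TS-Reachability}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rul}[3]{(#1,#2\mid #3)}

\title{Token Sliding Connectivity on Chordal Graphs\\ is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $k$ tokens on pairwise non-adjacent vertices of a graph $G$, and allow a token to slide along an edge whenever the tokens remain pairwise non-adjacent. The \textsc{Token Sliding Connectivity} problem asks whether every placement can be transformed into every other one.

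Bonamy and Bousquet proved that this problem is polynomial on interval graphs, and that it is co-NP-hard and co-W[2]-hard on split graphs. They asked what happens on chordal graphs with a clique tree of bounded degree. Adak, Nanoti and Tale obtained co-NP-hardness for degree four.

We determine the exact complexity in these cases. We show that: (i) on split graphs, the problem is PSPACE-complete, and XL-complete when parameterized by $k$; (ii) both statements hold on chordal graphs with a clique tree of maximum degree three, which is optimal since degree two gives the interval graphs; (iii) PSPACE-completeness persists when these chordal graphs also have bounded bandwidth. The last result settles, for independent sets, the connectivity question left open by Wrochna in his work on reconfiguration in bounded bandwidth.
\end{abstract}

\section{Introduction}

A reconfiguration graph has the feasible solutions of a problem as its vertices, two solutions being adjacent when they differ by one elementary change. One can ask whether two given solutions lie in the same component (\emph{reachability}), or whether the whole graph is connected (\emph{connectivity}). The second question asks for a guarantee that holds whichever solution is currently in place. Much less is known about its complexity. We refer to~\cite{Nishimura} for a survey of the area.

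Throughout, $G$ is a graph on $N$ vertices and $k$ is an integer. We view an independent set as a placement of tokens. In the \emph{Token Sliding} model~\cite{HearnDemaine}, a step moves one token along an edge, and the result must again be independent. We write $TS_k(G)$ for the resulting graph on the independent sets of size $k$. In the \emph{Token Jumping} model~\cite{KMM}, the token may move to any vertex, and we write $TJ_k(G)$. The problem \reach{} asks whether two given sets lie in the same component of $TS_k(G)$. Our main subject is the following problem.
\begin{quote}
\conn{}\\
\textbf{Input:} A graph $G$ and an integer $k$.\\
\textbf{Output:} YES if and only if $TS_k(G)$ is connected.
\end{quote}

\reach{} is PSPACE-complete on planar graphs~\cite{HearnDemaine}, on graphs of bounded bandwidth~\cite{Wrochna} and, by a recent result of Mouawad and Siebertz, on outerplanar graphs~\cite{MS}. Among chordal graphs, it is polynomial on trees~\cite{Demaine} and on interval graphs~\cite{BB}, where $O(kN^2)$ slides suffice whenever a transformation exists~\cite{BFHM}. Belmonte et al.~\cite{Belmonte} showed that it is PSPACE-complete on split graphs. Parameterized by $k$, it is XL-complete in general~\cite{BGS} and W[1]-hard on split graphs~\cite{BBM}.

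For \conn{}, the known lower bounds are much weaker. Bonamy and Bousquet~\cite{BB} gave a polynomial algorithm on interval graphs, and proved co-NP-hardness and co-W[2]-hardness on split graphs. They asked whether the problem is polynomial on chordal graphs of bounded \emph{clique-tree degree}, that is, graphs that have a clique tree of bounded maximum degree. Adak, Nanoti and Tale~\cite{ANT} proved co-NP-hardness for clique-tree degree four, leaving out degree three. In both co-NP-hardness proofs, a negative instance has an independent set in which no token can move. This left open the possibility that, on chordal graphs, a disconnected $TS_k(G)$ always has a short certificate. Connectivity is also a question that Wrochna could not resolve for graphs of bounded bandwidth: he describes it as elusive in the final remarks of~\cite{Wrochna}.

\paragraph*{Our contribution.}
We determine the complexity of \conn{} in all these settings. Recall that XL is the class of parameterized problems decidable in space $f(\kappa)\log N$, where $\kappa$ is the parameter, $N$ is the input size and $f$ is computable. Parameterized hardness is meant with respect to fpt-reductions.

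\begin{theorem}\label{th:split}
On split graphs, \conn{} is PSPACE-complete, and it is XL-complete when parameterized by $k$.
\end{theorem}

In particular, short certificates of disconnectedness do not always exist unless NP${}={}$PSPACE. The parameterized problem is both W[$t$]-hard and co-W[$t$]-hard for every $t$, since XL contains weighted formula satisfiability and its complement. Theorem~\ref{th:split} is proved in Section~\ref{sec:split}.

The large clique of a split graph turns out not to be the source of the difficulty. The \emph{bandwidth} of a graph is the least $b$ such that its vertices can be ordered with the two ends of each edge at most $b$ positions apart. Bounded bandwidth implies bounded degree, pathwidth and clique number.

\begin{theorem}\label{th:band}
There is a constant $b$ such that \conn{} is PSPACE-complete on chordal graphs of bandwidth at most $b$ and clique-tree degree at most three. With no bound on the bandwidth, the problem is XL-complete, parameterized by $k$, on chordal graphs of clique-tree degree at most three.
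\end{theorem}

The chordal graphs of clique-tree degree at most two are the interval graphs. Together with the algorithm of~\cite{BB}, Theorem~\ref{th:band} thus answers the question of Bonamy and Bousquet completely: the problem is polynomial for degree at most two, and PSPACE-complete for every larger bound. Our construction also gives the following.

\begin{theorem}\label{th:reach}
Theorems~\ref{th:split} and~\ref{th:band} also hold for \reach{}. Moreover, there are arbitrarily large chordal graphs $G$ of bounded bandwidth and clique-tree degree at most three, and integers $k$, such that $TS_k(G)$ is connected and has diameter $2^{\Omega(N)}$.
\end{theorem}

For reachability, the new statements are XL-hardness and hardness on chordal graphs of bounded bandwidth. The split case is due to~\cite{Belmonte}, and a reduction in~\cite{ANT} transfers it to clique-tree degree three. Theorems~\ref{th:band} and~\ref{th:reach} are proved in Section~\ref{sec:band}, where we also answer Wrochna's question for Token Jumping.

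Let us explain what is specific to connectivity. A reduction for reachability only has to control the independent sets that can be reached from the initial one. Here we must control all of them, including those in which some gadgets have too many tokens and others too few. A misplaced token cannot be detected directly, since extra tokens only forbid moves. We detect \emph{missing} tokens instead. A counting argument shows that every malformed placement either can be repaired or can be made to exhibit one of polynomially many forbidden sets of empty vertices. Such a set frees a token that never moves during a correct computation, and this in turn frees all the others.

Three earlier ideas enter the proof. Restarting a machine with a clock, so that its behaviour is controlled from every configuration, is used by Gopalan et al.~\cite{GKMP} for the connectivity of Boolean formulas. Passing through a local rewriting system to obtain bounded bandwidth is due to Wrochna~\cite{Wrochna}. Using the clique vertices of a split graph to test that certain vertices are empty underlies~\cite{BB,Belmonte}.

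Our constant $b$ is large, and our clique trees have unboundedly many leaves. The following questions are not answered here.

\begin{question}
What is the least clique number for which \conn{} is PSPACE-complete on chordal graphs? Is the problem polynomial on strongly chordal graphs?
\end{question}

\section{Split graphs}\label{sec:split}

In this section we prove Theorem~\ref{th:split}. A graph is \emph{split} if its vertex set is the union of a clique and an independent set. We go from a machine to a rewriting system, then to a token game, and finally to a graph. Each step is stated in a form that we can reuse in Section~\ref{sec:band}.

The upper bounds hold on all graphs. The graph $TS_k(G)$ has at most $N^k$ vertices, and its adjacencies can be tested in space $O(k\log N)$. Reachability in an undirected graph can be decided in space logarithmic in its number of vertices~\cite{Reingold}. So \reach{} can be decided in space $O(k\log N)$, and so can \conn{}, by trying all pairs. Both problems therefore belong to PSPACE and to XL.

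\subsection{Mortal machines}

A \emph{machine} $M$ of length $n\geq 2$ consists of an alphabet $\Sigma$, a set $Q$ of states, each of size at least two, and a partial function
\[ \delta:\{1,\dots,n\}\times Q\times\Sigma\to\{1,\dots,n\}\times Q\times\Sigma, \]
given by its table. If $\delta(i,q,a)=(j,q',a')$, then we require $|i-j|=1$. This transition means that the head, reading $a$ at position $i$ in state $q$, writes $a'$ and moves to $j$ in state $q'$. A \emph{configuration} consists of a head position, a state and a tape content in $\Sigma^n$. It is \emph{halting} if no transition applies. The machine is \emph{mortal} if it halts from every configuration.

\begin{lemma}\label{lem:machine}
Let $L$ be a problem in PSPACE or a parameterized problem in XL. From an instance of $L$, one can construct a machine $M$ and a configuration $c_0$ such that:
\begin{enumerate}[(i)]
\item if the instance is positive, then $M$ is mortal;
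\item if the instance is negative, then the run from $c_0$ is infinite.
\end{enumerate}
For PSPACE, the construction takes polynomial time, and $|\Sigma|$ and $|Q|$ depend only on $L$. For XL, it takes fpt time, and $n$ is bounded by a computable function of the parameter.
\end{lemma}

\begin{proof}
Fix a deterministic Turing machine deciding $L$. We encode its configurations as words $w\in\Gamma^m$, with $|\Gamma|\geq2$, in such a way that one step is given by a local map
\[ F(w)_i=\varphi(w_{i-1},w_i,w_{i+1}), \qquad w_0=w_{m+1}=\#. \]
For PSPACE we use the usual encoding, in which $\Gamma$ is fixed and $m$ is polynomial. For XL we cut the work tape into $m\leq f(\kappa)$ blocks of $\lceil\log N\rceil$ squares. A letter records the content of a block. If the work head is in that block, it also records the state and the positions of both heads. Then $\Gamma$ has polynomial size and $\varphi$ can be computed from the input.

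In both cases we extend $\varphi$ arbitrarily to the triples that have no meaning. A letter is \emph{accepting} if it records an accepting state. If $w^0$ is the initial word, the instance is positive if and only if some $F^t(w^0)$ contains an accepting letter.

The machine $M$ has $n=m+2$ positions, which we number $0,\dots,m+1$ in this proof. Put $\Gamma_\#=\Gamma\cup\{\#\}$ and
\[ \Sigma=\Gamma\times\Gamma_\#\times\{0,\dots,|\Gamma|-1\},\qquad Q=\{\rightarrow,\leftarrow\}\times\Gamma_\#\times\{0,1\}. \]
On positions $1,\dots,m$, the first track holds a word, the second is scratch space, and the third holds a counter in base $|\Gamma|$. The transitions are as follows.
\begin{itemize}
\item At position $0$, in any state, move right in state $(\rightarrow,\#,1)$.
\item At position $1\leq i\leq m$, in state $(\rightarrow,g,\varepsilon)$ and reading $(a,h,c)$, halt if $a$ is accepting. Otherwise write $(a,g,(c+\varepsilon)\bmod|\Gamma|)$ and move right in state $(\rightarrow,a,\varepsilon')$, where $\varepsilon'$ is the carry.
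\item At position $m+1$, in any state with last coordinate $\varepsilon$, move left in state $(\leftarrow,\#,\varepsilon)$.
\item At position $1\leq i\leq m$, in state $(\leftarrow,g,\varepsilon)$ and reading $(a,h,c)$, replace $a$ by $\varphi(h,a,g)$ if $\varepsilon=0$ and by $w^0_i$ if $\varepsilon=1$. Move left in state $(\leftarrow,a,\varepsilon)$.
\end{itemize}
From any configuration, $M$ halts or reaches position $0$. Consider a round trip from position $0$ with word $w$. If $w$ contains an accepting letter, then $M$ halts. Otherwise the counter increases by one modulo $|\Gamma|^m$, and $w$ is replaced by $w^0$ if the counter overflows and by $F(w)$ if it does not.

So every run halts or eventually starts a round trip with word $w^0$ and counter $0$. From there it examines the words $F^t(w^0)$ for $0\leq t<|\Gamma|^m$, and these include all the iterates of $w^0$. This proves (i). For (ii), let $c_0$ be a configuration with the head at $0$, word $w^0$ and counter $0$.
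\end{proof}

\subsection{Rewriting words}

A \emph{rewriting system} is given by pairwise disjoint sets of letters $D_1,\dots,D_n$, a set of rules and a set of exits. A \emph{word} is an element $x$ of $D_1\times\dots\times D_n$.

A \emph{rule} $\rul abv$ consists of two distinct letters $a,b\in D_i$, taken as an unordered pair, and a letter $v\in D_j$, where $|i-j|=1$. We say that it \emph{acts on} $i$ and \emph{reads} $j$. It is \emph{enabled} in $x$ if $x_i\in\{a,b\}$ and $x_j=v$. Applying it replaces $x_i$ by the other letter of $\{a,b\}$.

An \emph{exit} is a pair in some $D_i\times D_{i+1}$. A word $x$ \emph{contains an exit} if some $(x_i,x_{i+1})$ is one.

\begin{lemma}\label{lem:words}
From a machine $M$ and a configuration $c_0$, one can construct in polynomial time a rewriting system and a word $x^0$, with $4\leq|D_i|\leq(|\Sigma||Q|)^{O(1)}$ for every $i$, such that:
\begin{enumerate}[(a)]
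\item the pairs $\{a,b\}$ of the rules $\rul abv$ form a bipartite graph;
\item in a word that contains no exit, if an enabled rule acts on $\ell$ and reads $i$, then every enabled rule acting on $i$ reads $\ell$;
\item if $M$ is mortal, then every word can be rewritten into a word containing an exit;
\item if the run from $c_0$ has $T$ steps, then at least $T$ rule applications are needed to rewrite $x^0$ into a word containing an exit. In particular, this is impossible if the run is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $D_i$ contains a \emph{head letter} $[q,a]$ for every $q\in Q$ and $a\in\Sigma$. It also contains a \emph{passive letter} $a^{(j)}$ for every $a\in\Sigma$ and every position $j$ next to $i$. We say that $a^{(j)}$ \emph{points to} $j$. Letters of different sets $D_i$ are regarded as distinct.

Let $\tau$ consist of a transition $\delta(i,q,a)=(j,q',a')$ and a symbol $b\in\Sigma$. We add to $D_i$ a letter $\tau^-$ pointing to $j$, and to $D_j$ a letter $\tau^+$ pointing to $i$. The \emph{chain} of $\tau$ is the following sequence of five elements of $D_i\times D_j$:
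\[ \big([q,a],b^{(i)}\big),\quad \big(\tau^-,b^{(i)}\big),\quad \big(\tau^-,\tau^+\big),\quad \big(a'^{(j)},\tau^+\big),\quad \big(a'^{(j)},[q',b]\big). \]
Two consecutive pairs differ in one coordinate. We create the rule that exchanges the two letters in that coordinate and reads the letter in the other one. Every rule exchanges a letter $\tau^\pm$ with a head or passive letter, which gives (a).

A pair $(u,v)\in D_i\times D_{i+1}$ is \emph{legal} in the following three cases:
\begin{itemize}
\item[($\alpha$)] $u$ is passive and points to $i+1$, and $v$ does not point to $i$;
\item[($\beta$)] $v$ is passive and points to $i$, and $u$ does not point to $i+1$;
\item[($\gamma$)] $u$ and $v$ form one of the three middle pairs of a chain. They then point to each other.
\end{itemize}
The exits are the pairs that are not legal, together with the pairs containing a head letter to which no transition applies.

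A word is a \emph{configuration word} if it has one head letter and all the other letters are passive and point towards it. These words correspond bijectively to the configurations of $M$, and we let $x^0$ correspond to $c_0$. A word is \emph{transient} if two consecutive positions carry a middle pair of a chain and all the other letters are passive and point towards them.

\begin{claim}
All the consecutive pairs of a word $x$ are legal if and only if $x$ is a configuration word or a transient word.
\end{claim}
\begin{proof}
Words of these two kinds have only legal pairs. Conversely, let $p$ be the first position whose letter does not point to $p+1$. For $i<p-1$, the pair $(x_i,x_{i+1})$ can only be of type ($\alpha$). By induction on $i\geq p$, the pair $(x_i,x_{i+1})$ is of type ($\beta$). If $x_p$ is a head letter, then the pair $(x_{p-1},x_p)$, if it exists, is of type ($\alpha$), and $x$ is a configuration word. Otherwise $x_p$ points to $p-1$, this pair is of type ($\gamma$), and $x$ is transient.
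\end{proof}

When a rule is enabled, its two positions carry a pair of its chain. In a configuration word, this must be the first or the last pair, so every enabled rule acts on the position of the head. In a transient word, it must be a middle pair. Hence exactly two rules are enabled, namely those leading to the two neighbouring pairs of the chain, and they involve the same two positions. This proves (b).

It also shows that the configuration words and the transient words form a set closed under rewriting. On this set, the graph of rule applications is obtained by joining each non-halting configuration to its successor by a path with three transient inner vertices. A word of this set contains an exit exactly when it encodes a halting configuration. Every word outside this set contains an exit by the claim, so (c) follows. Finally, the lengths of the runs from a configuration and from its successor are both infinite or differ by one. This gives (d).
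\end{proof}

\subsection{A token game}

Let $W$ be a finite set and $\cS$ a family of non-empty subsets of $W$. A \emph{position} is a set $X\subseteq W$ of tokens. A subset of $W$ is \emph{empty} in $X$ if it contains no token. A set $S\in\cS$ is \emph{active} if it contains exactly one token. A \emph{move} takes the token of an active set $S$ to any other vertex of $S$. Moves are reversible. We now build such a game from the system of Lemma~\ref{lem:words}.

\paragraph*{Vertices.}
The set $W$ is the disjoint union of $n$ \emph{cells} $W_1,\dots,W_n$. The cell $W_i$ consists of:
\begin{itemize}
\item a \emph{register} $R_i=D_i\cup\{a^*:a\in D_i\}$, where the $a^*$ are new vertices, so that $|R_i|\geq8$;
\item a \emph{slot} $y_i$;
\item two \emph{guards} $z_i$ and $z'_i$.
\end{itemize}
We put $R_0=R_{n+1}=\emptyset$. The slots and the registers are the \emph{units}. The \emph{quota} of a slot is $1$, and that of a register is $3$. We use
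\[ k=6n-1 \]
tokens. This is one fewer than is needed to occupy all the guards and meet all the quotas.

The \emph{links} are the pairs $P_a=\{a,a^*\}$, called \emph{letter links}, and the pairs $\{a,b\}$ of the rules $\rul abv$. The letter links are pairwise disjoint, and $P_a$ is the only link containing $a^*$. By Lemma~\ref{lem:words}(a), no three links form a triangle.

For a link $e\subseteq R_i$, we write $\overline e=R_i\setminus e$. The sets $\overline e$ are the \emph{gaps} of $R_i$, and $\{y_i\}$ is the only gap of the slot $y_i$. A unit with an empty gap holds fewer tokens than its quota.

A register $R_i$ is \emph{supported} in a set $Y\subseteq W$ if $Y$ contains $P_a$ for some $a\in D_i$, or contains $\{a,b\}\cup P_v$ for some rule $\rul abv$ acting on $i$. This property depends only on $Y\cap(R_{i-1}\cup R_i\cup R_{i+1})$, and it is preserved when $Y$ grows.

\paragraph*{Alarms.}
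The following non-empty sets are called \emph{alarms}.
\begin{itemize}
\item[(A1)] $R_i\setminus Y$, where $Y\subseteq R_i$ has at most two elements and is not a link.
\item[(A2)] The union of a gap of one unit and a gap of another unit, where the indices of their cells differ by at most two.
\item[(A3)] $(R_{i-1}\cup R_i\cup R_{i+1})\setminus Y$, where $Y\subseteq R_{i-1}\cup R_i\cup R_{i+1}$ has at most three vertices in each register, and $R_i$ is not supported in $Y$.
\item[(A4)] $\overline{P_u}\cup(R_{i+1}\setminus Y)$, where $(u,v)\in D_i\times D_{i+1}$ is an exit, $P_v\subseteq Y\subseteq R_{i+1}$ and $|Y|=3$.
\end{itemize}

\paragraph*{The family $\cS$.}
It consists of the following sets, each taken once.
\begin{itemize}
\item[(S1)] $\{y_i,y_{i+1}\}$ for $1\leq i<n$.
\item[(S2)] $\{y_i\}\cup\overline{P_a}$ for every $i$ and every $a\in D_i$.
\item[(S3)] $\overline{\{a,b\}}\cup\overline{P_v}$ for every rule $\rul abv$.
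\item[(S4)] $A\cup\{z_i\}$ for every alarm $A$, where $W_i$ is the first cell that $A$ meets.
\item[(S5)] $\{z_i,z_{i+1}\}$ and $\{z'_i,z'_{i+1}\}$ for $1\leq i<n$, and $\{z_i,z'_i,w\}$ for every $i$ and every $w\in R_i\cup\{y_i\}$.
\end{itemize}
There are $n(|\Sigma||Q|)^{O(1)}$ such sets, and they can be listed in polynomial time. Each has at least two elements and lies within three consecutive cells.

For later use, we allow $\cS$ to contain any number of additional \emph{padding sets}, subject only to the condition that each contains both guards of some cell. The lemmas below hold for every choice of padding.

\smallskip
\noindent\textbf{Example.}
A register stores the letter $a$ by keeping two tokens on $P_a$, while its third token is spare. The one missing token appears as an empty slot, which travels through the sets (S1). Let $\rul abv$ act on $i$ and read $j$. Suppose that $R_i$ holds $\{a,a^*,b\}$, that $R_j$ holds $\{v,v^*,w\}$, and that $y_j$ is empty. We can move $w$ to $y_j$ by (S2), then $a^*$ to $b^*$ by (S3), and then $y_j$ back to $w$. The register $R_i$ now stores $b$. Since each gap covers almost all of its register, the exact place of a spare token does not matter.

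\subsection{Proper positions}

We first show that the game, when started correctly, can do nothing but rewrite words. A position $X$ is \emph{proper for} a word $x$ if the following conditions hold.
\begin{itemize}
\item[(P1)] All the guards are occupied. One unit holds one token fewer than its quota, and every other unit holds exactly its quota.
\item[(P2)] Every register is supported in $X$. In particular, the tokens of every register contain a link.
\item[(P3)] For every $i$, the letter $x_i$ belongs to every link contained in $X\cap R_i$.
\end{itemize}

\begin{lemma}\label{lem:proper}
Let $X$ be proper for a word $x$ that contains no exit.
\begin{enumerate}[(i)]
\item Every set of $\cS$ contains a token. The active sets contain no guard, they pairwise intersect, and no two of them contain the same token.
\item Every move from $X$ gives a position that is proper for $x$, or for a word obtained from $x$ by applying one rule.
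\end{enumerate}
\end{lemma}

\begin{proof}
We first check that no alarm is empty. For (A1), this holds because $X\cap R_i$ contains a link. For (A2), it holds because only one unit is below its quota. For (A3), it follows from (P2), since support is preserved under taking supersets. If an alarm (A4) were empty, then $X\cap R_i=P_u$. By (P1), $R_{i+1}$ would hold three tokens, so $X\cap R_{i+1}=Y\supseteq P_v$. By (P3), $(x_i,x_{i+1})$ would be the exit $(u,v)$, a contradiction.

Hence the sets (S4), the sets (S5) and the padding sets all contain at least two tokens. Each remaining set is the union of gaps of two distinct units.

Exactly one gap $\Lambda$ is empty. Indeed, the unit below its quota is either an empty slot or a register whose two tokens form a link. So every set of $\cS$ contains a token. Moreover, an active set has the form $\Lambda\cup\Lambda'$, where $\Lambda'$ is a gap of another unit and contains exactly one token $t$. This token determines $\Lambda'$: either $t$ is a slot and $\Lambda'=\{t\}$, or $t$ lies in a register $R_i$ and $\Lambda'=\overline e$ with $e=(X\cap R_i)\setminus\{t\}$. This proves (i).

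For (ii), let the token $t$ of an active set $S$ move to $w\in S$, and let $X'$ be the new position. In $X\setminus\{t\}$, both gaps forming $S$ are empty, and each register meeting $S$ holds exactly the link complementary to its gap. It follows that $X'$ satisfies (P1). It also follows that, if $S$ is the set (S3) of a rule $\rul abv$, then $\{a,b\}\cup P_v\subseteq X\setminus\{t\}$. By (P3), this rule is then enabled in $x$.

\begin{claim}
The position $X'$ satisfies (P3) for $x$, or for a word obtained from $x$ by applying one rule.
\end{claim}
\begin{proof}
Removing a token preserves (P3). So we may assume that $w$ lies in a register $R_i$, and we only need to consider that register. It now holds $e\cup\{w\}$ for a link $e$ containing $x_i$.

If $e=P_a$, then $x_i=a$, and the only other possible link in $e\cup\{w\}$ is $\{a,w\}$. So (P3) holds for $x$. Otherwise $e=\{a,b\}$ and $S$ comes from an enabled rule $\rul abv$. As the links form no triangle, one of $a$ and $b$ belongs to every link in $e\cup\{w\}$. Applying the rule if necessary makes $x_i$ equal to that letter.
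\end{proof}

\begin{claim}
The position $X'$ satisfies (P2).
\end{claim}
\begin{proof}
The registers that meet $S$ are supported in $X\setminus\{t\}$, by the description above. Suppose that a register $R_\ell$ disjoint from $S$ loses its support. Its own tokens have not moved. So there is a rule $\rul{c}{c'}{u}$, acting on $\ell$ and reading some $i$, with $\{c,c'\}\cup P_u\subseteq X$ and $t\in P_u$. By (P3), this rule is enabled in $x$.

The link $e=(X\cap R_i)\setminus\{t\}$ meets $P_u$ and differs from it, so it is not a letter link. Therefore $S$ comes from an enabled rule that acts on $i$ and reads some $j$. Since $R_j$ meets $S$, we have $j\neq\ell$. This contradicts Lemma~\ref{lem:words}(b).
\end{proof}

The two claims complete the proof of (ii).
\end{proof}

\subsection{Arbitrary positions}

We now consider all the positions with $k$ tokens. We repeatedly use the following observation. The sets $\{y_i,y_{i+1}\}$ allow us to exchange an occupied slot with an adjacent empty one, and hence to rearrange the tokens on the slots arbitrarily. The same holds for each of the two \emph{tracks} $\{z_1,\dots,z_n\}$ and $\{z'_1,\dots,z'_n\}$.

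\begin{lemma}\label{lem:sink}
Any two positions with $k$ tokens, each having an empty guard, are joined by a sequence of moves.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices that are not guards. Since $|U|\geq 9n>k$, some vertex $w\in U$ is always empty.

Suppose that some guard is empty and some guard is occupied. Then one of the tracks has an empty vertex while the other has an occupied one. Let $W_i$ be the cell of $w$. We rearrange the tracks so that exactly one of $z_i$ and $z'_i$ is occupied, and we move that token to $w$ through $\{z_i,z'_i,w\}$. By repeating this, we empty all the guards.

When all the guards are empty, a token on $w\in U\cap W_i$ can move to $z_i$, along the track to any $z_j$, and then to any empty vertex of $U\cap W_j$. So all the subsets of $U$ of size $k$ are joined to each other.
\end{proof}

The next lemma is the heart of the reduction. It makes no assumption on how the tokens are distributed among the cells.

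\begin{lemma}\label{lem:all}
Suppose that every word can be rewritten into a word containing an exit. Then every position with $k$ tokens can be transformed into a position with an empty guard.
\end{lemma}

\begin{proof}
Suppose not, and let $\cC$ be a component of the game in which every position has $k$ tokens and all its guards occupied. If an alarm $A$ were empty in a position of $\cC$, then the corresponding set $A\cup\{z_i\}$ would be active, and the token on $z_i$ could move into $A$. So no alarm is empty in any position of $\cC$.

Call a unit \emph{short} if it is below its quota, and call a register \emph{crowded} if it is above its quota. Every position of $\cC$ has the following properties.
\begin{enumerate}[(1)]
\item By (A1), a short register holds exactly two tokens, and they form a link. So every short unit lacks exactly one token and has an empty gap.
\item The units hold $4n-1$ tokens and their quotas add up to $4n$. By (1), there are therefore more short units than crowded registers.
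\item By (A2), the indices of the cells of two short units differ by at least three.
\item By (A3), the register $R_i$ is supported whenever none of $R_{i-1},R_i,R_{i+1}$ is crowded.
\end{enumerate}

\begin{claim}\label{clm:slot}
Some position of $\cC$ has an empty slot.
\end{claim}
\begin{proof}
Take $X\in\cC$ and suppose that all its slots are occupied, so that the short units are registers. By (3), a crowded register is next to at most one short register. By (2), some short register $R_i$ is therefore next to no crowded register. It is supported, by (4).

If $R_i$ holds a letter link $P_a$, then $\{y_i\}\cup\overline{P_a}$ is active, and we move the token of $y_i$ into $R_i$. Otherwise $R_i$ holds $\{a,b\}$, and $P_v\subseteq X$, for some rule $\rul abv$ reading a position $j$. The register $R_j$ is not crowded, and it is not short by (3). So it holds exactly one token outside $P_v$, and the set (S3) of the rule is active. We move that token into $R_i$. Now $R_j$ holds exactly $P_v$, and we empty $y_j$ as in the first case.
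\end{proof}

\begin{claim}\label{clm:balanced}
In a position of $\cC$ with an empty slot, every register holds three tokens and is supported.
\end{claim}
\begin{proof}
Suppose that there is a second short unit. By rearranging the slots, we can obtain either two consecutive empty slots or an empty slot in the cell of a short register. Both contradict (3). So the empty slot is the only short unit. By (2), no register is crowded, and by (4) all of them are supported.
\end{proof}

In a position of $\cC$ with an empty slot, we can perform the following two operations. Each leaves a slot empty and changes no register other than $R_i$.
\begin{itemize}
\item[(O1)] If $P_a\subseteq R_i$ is occupied, the third token of $R_i$ can be placed anywhere in $\overline{P_a}$. Indeed, we bring the empty slot to $y_i$ and use (S2).
\item[(O2)] If $\{a,b\}\cup P_v$ is occupied, for a rule $\rul abv$ acting on $i$ and reading $j$, the third token of $R_i$ can be placed anywhere in $\overline{\{a,b\}}$. Indeed, we bring the empty slot to $y_j$ and move the third token of $R_j$ onto it. The set (S3) of the rule is then active, and we use it to move the third token of $R_i$. Finally, we return the token on $y_j$ to its former vertex.
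\end{itemize}

Start from a position given by Claim~\ref{clm:slot}. If a register contains no occupied letter link, then by Claim~\ref{clm:balanced} it is supported through some rule $\rul abv$, and (O2) lets us put its third token on $a^*$. We thus reach a position in which every register contains an occupied letter link. This link is unique, because letter links are disjoint. Let $x$ be the word such that $P_{x_i}$ is occupied for every $i$.

Let $\rul abv$ be a rule enabled in $x$, say with $x_i=a$. By (O1) we can make $R_i$ hold $\{a,a^*,b\}$, and by (O2) we can then move the token of $a^*$ to $b^*$. This applies the rule to $x$. By the hypothesis, we may therefore assume that some $(x_i,x_{i+1})$ is an exit $(u,v)$.

Now bring the empty slot to $y_i$ and move the third token of $R_i$ onto it. Then $R_i$ holds exactly $P_u$, and $R_{i+1}$ holds a set of three tokens containing $P_v$. So an alarm (A4) is empty, a contradiction.
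\end{proof}

\subsection{From the game to a graph}

A \emph{host} of the game is a graph with vertex set $W\cup\cS$ in which:
\begin{itemize}
\item $W$ is an independent set;
\item $w\in W$ is adjacent to $S\in\cS$ if and only if $w\in S$;
\item any two distinct sets of $\cS$ that intersect are adjacent.
\end{itemize}
Disjoint sets of $\cS$ may or may not be adjacent. This freedom is what lets one game serve for several graph classes.

Let $X_0$ consist of all the guards, all the slots except $y_1$ and, in each register $R_i$, the link $P_{x^0_i}$ together with one further vertex. It is proper for $x^0$. Let $X_1\subseteq W$ be any set of $k$ vertices containing no guard.

\begin{proposition}\label{prop:host}
Let $G$ be any host of the game built from $M$ and $c_0$.
\begin{enumerate}[(i)]
\item If $M$ is mortal, then $TS_k(G)$ is connected.
\item If the run from $c_0$ has $T$ steps, then $X_0$ and $X_1$ are at distance at least $T$ in $TS_k(G)$. In particular, they lie in different components if the run is infinite.
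\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that an independent set has a token on a vertex $S\in\cS$, and choose $w\in S$. The vertex $w$ and all its neighbours other than $S$ are adjacent to $S$, so they carry no token. Hence the token on $S$ can slide to $w$. It follows that every independent set can be transformed into a subset of $W$. A move of the game through an active set $S$ is realized by two slides, onto $S$ and off it. Lemmas~\ref{lem:words}(c), \ref{lem:all} and~\ref{lem:sink} now show that $TS_k(G)$ is connected.

(ii) Let $X$ be proper for a word $x$ containing no exit. The only slides from $X$ take the token $t$ of an active set $S$ onto the vertex $S$. We claim that the next slide must take this token from $S$ to a vertex of $W$. There are two other possibilities, and we exclude both by Lemma~\ref{lem:proper}(i).
\begin{itemize}
\item The token on $S$ slides to another vertex $S'\in\cS$. Then $S'\cap X\subseteq\{t\}$. Since $S'$ contains a token of $X$, it is active with the same token as $S$, which is impossible.
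\item A token $w\in X\setminus\{t\}$ slides to a vertex $S'\in\cS$. Then $S'$ is distinct from $S$ and not adjacent to it, so $S'\cap S=\emptyset$. In particular $t\notin S'$, and so $S'\cap X=\{w\}$. Thus $S$ and $S'$ are disjoint active sets, which is impossible.
\end{itemize}
So two consecutive slides from $X$ either return to $X$ or perform one move of the game, and they leave all the guards occupied.

Consider a path from $X_0$ to $X_1$. By Lemma~\ref{lem:proper}(ii), as long as the current word contains no exit, every second set on the path is a proper position, and its word changes by at most one rule at a time. Since the guards are empty in $X_1$, the path must reach a word containing an exit. Lemma~\ref{lem:words}(d) gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:split}]
Given an instance of a problem in PSPACE or in XL, apply Lemmas~\ref{lem:machine} and~\ref{lem:words}, and build the game with no padding. Let $G$ be the host in which $\cS$ is a clique. It is a split graph. By Proposition~\ref{prop:host}, $TS_k(G)$ is connected if and only if the instance is positive. For PSPACE, the reduction takes polynomial time. For XL, it takes fpt time, and $k=6n-1$ is bounded by a computable function of the parameter.
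\end{proof}

\section{Chordal graphs of bounded bandwidth}\label{sec:band}

We now prove Theorems~\ref{th:band} and~\ref{th:reach} by choosing a different host. We use the classical fact that the chordal graphs are exactly the intersection graphs of subtrees of a tree~\cite{Gavril}. A \emph{clique tree} is a tree whose nodes are the maximal cliques, and in which the nodes containing any given vertex form a subtree.

\subsection{A host with a subcubic clique tree}

The idea is to lay $W$ out on a line and to make two sets of $\cS$ adjacent only when they overlap on this line. The padding sets ensure that every point of the line, apart from the two ends, has a maximal clique of its own.

\begin{lemma}\label{lem:chordal}
Let $c$ be the largest size of a cell. One can construct in polynomial time a padding and a host $G$ such that $G$ is chordal, has clique-tree degree at most three, and has bandwidth at most $3c(2^{3c}+1)$.
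\end{lemma}

\begin{proof}
Enumerate $W$ as $w_1,\dots,w_p$, cell after cell. In the cells $W_1,\dots,W_{n-1}$ the two guards come first, and in $W_n$ they come last. The padding sets are all the sets of at most $2c$ consecutive vertices that contain both guards of some cell.

The \emph{span} of $S\in\cS$ is the smallest interval of indices containing those of its elements. Every span has between $2$ and $3c$ elements. By the choice of the order and of the padding, every $t\geq2$ is the right end of some span, and every $t\leq p-1$ is the left end of some span. Let $G$ be the host in which two sets of $\cS$ are adjacent if and only if their spans intersect.

Define the bags
\[ B_t=\{S\in\cS: t\text{ lies in the span of }S\},\qquad L_t=\{w_t\}\cup\{S\in\cS:w_t\in S\}. \]
Form a tree from the path $B_1,\dots,B_p$ by attaching a leaf $L_t$ to each $B_t$. The bags containing a given vertex of $G$ form a subtree, and two vertices are adjacent exactly when they share a bag. So $G$ is chordal.

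\begin{claim}
The graph $G$ has a clique tree of maximum degree at most three.
\end{claim}
\begin{proof}
Since spans have at least two elements, $B_1\subseteq B_2$ and $B_p\subseteq B_{p-1}$. We delete $B_1$ and $B_p$, and attach $L_1$ to $B_2$ and $L_p$ to $B_{p-1}$. The subtree property is preserved, and the maximum degree is still three.

Each $L_t$ is the only bag containing $w_t$, so it is contained in no other bag. Each remaining $B_t$ contains a set whose span ends at $t$ and a set whose span starts at $t$. So it is contained in neither $B_{t-1}$ nor $B_{t+1}$. By the subtree property, the only other bags that can contain $B_t$ are the leaves attached to it. If there is such a leaf, we merge $B_t$ with one of them, which increases no degree.

In the resulting tree, every bag is a clique and no bag contains another. Every clique of $G$ lies in some bag, by the Helly property of subtrees. Hence the bags are exactly the maximal cliques of $G$.
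\end{proof}

Finally, assign to $w_t$ the index $t$, and to each $S\in\cS$ the left end of its span. At most $2^{3c}+1$ vertices receive the same index, and the indices of adjacent vertices differ by less than $3c$. Ordering the vertices by index gives the bound on the bandwidth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:band}]
We repeat the proof of Theorem~\ref{th:split} with the host of Lemma~\ref{lem:chordal}. This gives XL-hardness for clique-tree degree at most three. If we start from a fixed PSPACE-complete problem, then $|\Sigma|$ and $|Q|$ are constants by Lemma~\ref{lem:machine}. So $c$ is bounded by a constant, by Lemma~\ref{lem:words}, and so is the bandwidth.
\end{proof}

\subsection{Reachability and diameter}

\begin{proof}[Proof of Theorem~\ref{th:reach}]
In each of the above reductions, Proposition~\ref{prop:host} shows that $X_0$ and $X_1$ lie in the same component of $TS_k(G)$ if and only if the original instance is positive. This proves the first statement.

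For the second, take the machine from the proof of Lemma~\ref{lem:machine}, with $|\Gamma|=2$, any $\varphi$ and $w^0$, and no accepting letter. Modify it so that it halts when it is at position $m+1$ with $\varepsilon=1$. It now halts whenever the counter overflows, so it is mortal. The run from $c_0$ has at least $2^m$ steps. The host $G$ of Lemma~\ref{lem:chordal} has bounded bandwidth and $N=O(m)$ vertices. By Proposition~\ref{prop:host}, $TS_k(G)$ is connected and has diameter at least $2^m=2^{\Omega(N)}$.
\end{proof}

\subsection{Token Jumping}

If we do not insist on chordality, the rewriting system also answers Wrochna's question for Token Jumping. The argument is much simpler, because a cover by cliques can then force the distribution of the tokens.

\begin{proposition}
There is a constant $b$ such that deciding whether $TJ_k(G)$ is connected is PSPACE-complete on graphs of bandwidth at most $b$.
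\end{proposition}

\begin{proof}
Membership follows as in Section~\ref{sec:split}. For hardness, apply Lemmas~\ref{lem:machine} and~\ref{lem:words} to a fixed PSPACE-complete problem, and add a new letter $\star_i$ to each $D_i$. For every exit $(u,v)\in D_i\times D_{i+1}$, add the rule $\rul{u}{\star_i}{v}$. For all positions $i,j$ with $|i-j|=1$ and every old letter $a\in D_i$, add the rule $\rul{a}{\star_i}{\star_j}$.

A word containing an exit or a new letter can now be rewritten into $\star_1\cdots\star_n$. So all the words are joined to each other if the instance is positive. If it is negative, no new rule is enabled in any word reachable from $x^0$, and $\star_1\cdots\star_n$ cannot be reached.

The graph $G$ consists of $2n$ cliques: the sets $D_i$, and sets $K_i$ of \emph{locks}. The set $K_i$ has a lock for every letter $a\in D_i$, adjacent to $D_i\setminus\{a\}$. It also has a lock for every rule $\rul abv$ acting on $i$ and reading some $j$, adjacent to $D_i\setminus\{a,b\}$ and to $D_j\setminus\{v\}$. The cliques have bounded size, and edges only join cliques with equal or consecutive indices. So the bandwidth is bounded.

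Let $k=2n$. An independent set of size $k$ has one token in each clique, and so it defines a word. A jump keeps each token in its clique. A token of $D_i$ can jump only if the token of $K_i$ is on an enabled rule, and the jump then applies that rule.

Conversely, every word is defined by some independent set of size $k$, namely the one that uses the locks of its own letters. Two sets defining the same word are joined by changing their locks one at a time. Finally, an enabled rule acting on $i$ can be applied by placing the token of $K_i$ on that rule and all the other lock tokens on letter locks. Hence the components of $TJ_k(G)$ correspond to those of the rewriting system.
\end{proof}

\end{document}
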